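\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cp}{\operatorname{Cap}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\begin{center}
{\LARGE Capacity and endogeny for recursive processes \\ on trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A recursive process on a tree assigns to each vertex a value computed from the values at its daughters and an independent innovation. It is endogenous if the innovations determine the values. For symmetric finite-state recursions on the binary tree, Warren showed that, outside a critical case, endogeny is decided by the coupling rate $\rho$ of a two-point motion. We prove that for arbitrary trees, state spaces and rules, the mean conditional variance at the root lies between a capacity and twice that capacity, both constants being optimal. Endogeny is equivalent to the absence of flows of finite energy. From this we extend Warren's criterion to every state space. For finite state spaces we find the exact order of the error in recovering the root from $n$ levels of innovations, and we identify the closed subsets of the boundary that carry additional randomness. Irreducibility is never assumed.
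\end{abstract}

\section{Introduction}

Let $T$ be a tree with root $\emptyset$ in which each vertex has at most countably many daughters. Write $|u|$ for the level of $u$, and $u\to v$ if $v$ is a daughter of $u$. Each vertex is given standard Borel probability spaces $(S_u,\mu_u)$ and $(E_u,\nu_u)$, and a measurable map
\[
\phi_u:\prod_{u\to v}S_v\times E_u\to S_u
\]
carrying $\bigotimes_{u\to v}\mu_v\otimes\nu_u$ to $\mu_u$. The recursive tree process $(\xi_u,\epsilon_u;u\in T)$ is specified in law by two requirements. The first is that
\begin{equation}
\xi_u=\phi_u\bigl((\xi_v;u\to v),\epsilon_u\bigr)\quad\text{for all }u.
\end{equation}
The second is that, for each $n$, the values $(\xi_u;|u|=n)$ and innovations $(\epsilon_u;|u|<n)$ are independent, with laws $\mu_u$ and $\nu_u$. Galton--Watson trees are included by making the family size part of the innovation. Following Aldous and Bandyopadhyay \cite{ab}, the process is \emph{endogenous} if every $\xi_u$ is almost surely a function of the innovations. At the root, the failure of endogeny is measured by
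\[
\cV(f)=\E\operatorname{Var}\bigl(f(\xi_\emptyset)\mid \epsilon_u;u\in T\bigr),\qquad f\in L^2(\mu_\emptyset).
\]

By the \emph{binary case} we mean the setting of Warren \cite{w}: the tree is binary, the data $(S,\mu,E,\nu,\phi)$ are the same at all vertices, and $\phi(x,y,z)=\phi(y,x,z)$. The two-point motion is then the Markov chain on $S^2$ that moves both coordinates by the same random map $\phi(\cdot,y,z)$, where $(y,z)$ has law $\mu\otimes\nu$. Its kernel is $P^{(2)}$, and $P^{(-)}$ is the restriction of this kernel to the complement of the diagonal. Whenever $S$ is finite we suppose that $|S|\ge2$ and that $\mu$ charges every point, and we write $\rho$ for the spectral radius of $P^{(-)}$.

Theorem 1 of \cite{w} states that, for finite $S$, the process is endogenous if $2\rho<1$ and is not if $2\rho>1$. When $2\rho=1$ it gives endogeny provided that $P^{(-)}$ is irreducible and that, for some $m\ge1$ and $\eta>0$,
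\begin{equation}\label{nd}
\bigl\|\E[f(\xi_\emptyset)\mid\epsilon_u;|u|<m]\bigr\|^2\ge\eta\|f\|^2\quad\text{for all }f\in L^2(\mu).
\end{equation}
For finite $S$, this says that no non-zero function of $\xi_\emptyset$ is orthogonal to all functions of the innovations \cite[Section 4]{w}.

Jacka and Sheehan \cite{js} state the $d$-ary version of Warren's theorem. Johnson, Podder and Skerman \cite{jps} settle two-state automata on Galton--Watson trees under a logarithmic moment condition, and give a sufficient condition for larger finite state spaces. For general state spaces, endogeny of a homogeneous recursion is equivalent to uniqueness for a non-linear bivariate fixed point equation \cite{ab,mss}. We give a criterion which is linear and quantitative, and which needs no hypothesis.

Let $\cN_u$ be generated by the innovations at the strict ancestors of $u$, together with the values at the sisters of $u$ and of its ancestors. This is the noise that carries $\xi_u$ to the root, and it is independent of $\xi_u$. Put $\cG_u=\cN_u\vee\sigma(\xi_u)$. A \emph{flow} is a family of random variables $W_u\in L^2(\cG_u)$ such that
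\begin{equation}\label{flow}
\E[W_u\mid\cN_u]=0,\qquad \E[\Sigma_u\mid\cG_u]=W_u,\qquad\text{where }\Sigma_u=\sum_{u\to v}W_v.
\end{equation}
Infinite sums are required to converge unconditionally in $L^2$. Define energy and capacity by
\[
\cE(W)=\|W_\emptyset\|^2+\sum_{u\in T}\|\Sigma_u-W_u\|^2,\qquad
\cp(f)=\sup_{\cE(W)\le1}\bigl(\E[f(\xi_\emptyset)W_\emptyset]\bigr)^2 .
\]

\begin{theorem}\label{main}
A recursive tree process is endogenous if and only if it has no non-zero flow of finite energy. For every $f\in L^2(\mu_\emptyset)$,
\[
\cp(f)\le\cV(f)\le2\cp(f).
\]
Neither constant can be improved, even in the binary case with $|S|=2$.
\end{theorem}

The remaining theorems concern the binary case. Write $\cG_n$ and $\cN_n$ for the $\sigma$-algebras at the $n$th vertex of a fixed ray. Call a square-integrable $(\cG_n)$-martingale $M$ \emph{admissible} if $\E[M_n\mid\cN_n]=0$ for all $n$, and set
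\[
\cR=\Bigl\{r>0:\ \sum_n r^n\|M_n\|^2<\infty\text{ for some admissible $M$ with }M_0\ne0\Bigr\}.
\]
For arbitrary $S$ we define $\rho=\sup\cR$, with $\rho=0$ if $\cR$ is empty. Part (i) below shows that this agrees with the earlier definition.

\begin{theorem}\label{twopoint}
Consider the binary case with an arbitrary state space.
\begin{itemize}
\item[(i)] The set $\cR$ depends only on $\mu$ and $P^{(2)}$. For finite $S$ it is the open interval from $0$ to the spectral radius of $P^{(-)}$.
\item[(ii)] If $2\rho<1$ the process is endogenous. If $\frac12\in\cR$, and in particular if $2\rho>1$, it is not.
\item[(iii)] Under \eqref{nd}, the process is endogenous if and only if $\frac12\notin\cR$.
\item[(iv)] There are two recursions on nine states with the same $\mu$ and $P^{(2)}$, of which exactly one is endogenous.
\end{itemize}
\end{theorem}

Thus finiteness and irreducibility can both be removed from Warren's theorem, whereas without \eqref{nd} the two-point motion cannot decide the critical case. For infinite $S$ both outcomes occur at $2\rho=1$, even under \eqref{nd}.

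Now let $S$ be finite and $\rho>0$. There is an integer $k\ge1$ with
\begin{equation}\label{index}
\|(P^{(-)})^n\|\asymp n^{k-1}\rho^n .
\end{equation}
Let $e_n$ be the least probability of error in guessing $\xi_\emptyset$ from $(\epsilon_u;|u|<n)$.

\begin{theorem}\label{rate}
Suppose that $S$ is finite, $\rho>0$ and the process is endogenous. As $n\to\infty$,
\[
e_n\asymp n^{k-1}(2\rho)^n\quad\text{if }2\rho<1,\qquad\qquad
e_n\asymp n^{-1/2^{k-1}}\quad\text{if }2\rho=1 .
\]
Each of the critical exponents $1,\frac12,\frac14,\dots$ occurs.
\end{theorem}

Finally we locate the additional randomness. For a closed subset $F$ of the boundary $\{0,1\}^{\mathbb N}$, let $T_F$ be the tree of its initial segments. We regard the process on $T_F$ as a recursive tree process, by adding the value at any missing daughter to the innovation of her mother. Call $F$ \emph{polar} if this process is endogenous. Warren's theorem concerns the case in which $F$ is the whole boundary.

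Say that $F$ has \emph{positive $\rho$-capacity} if it supports a probability measure with $\sum_u\rho^{-|u|}\theta_u^2<\infty$, where $\theta_u$ is the mass of the rays through $u$. For a periodic set of levels $J\subseteq\mathbb N=\{0,1,\dots\}$, grow a random subtree from the root as follows. A vertex whose level is in $J$ keeps one daughter, chosen by a fair coin, and any other vertex keeps both. Let $K_J$ be the boundary of this subtree.

\begin{theorem}\label{polar}
Suppose that $S$ is finite and $\rho>0$. If $\log_2\rho$ is irrational, or if \eqref{nd} holds, then a closed set is non-polar if and only if it has positive $\rho$-capacity.

In general there is a finite family $\cJ$ of periodic sets, each of density $\log_2(1/\rho)$, such that a closed set $F$ is non-polar if and only if it has positive $\rho$-capacity or $\Prob(K_J\cap F\ne\varnothing)>0$ for some $J\in\cJ$.
\end{theorem}

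Section 2 proves Theorem \ref{main}. Section 3 proves Theorem \ref{twopoint}, apart from its assertion about finite $S$, which is proved with Theorem \ref{rate} in Section 4. Section 5 proves Theorem \ref{polar}.

The use of operators on $L^2(\mu)$, and the analogy with branching processes, are taken from \cite{w}. Under that analogy Theorem \ref{main} is an operator version of Lyons' comparison of percolation probability with conductance \cite{l}, and the scalar inequalities in Section 2 are those of Marchal's proof of Lyons' theorem \cite{mar}. Pemantle and Peres \cite{pp} relate general concave recursions to capacities. The recursion \eqref{riccati} has a commutative counterpart in the work of Bertacchi and Zucca on branching random walks \cite{bz}. The exponents in Theorem \ref{rate} are those found by Foster and Ney for decomposable critical branching processes \cite{fn}.

\section{Flows and non-endogeny}

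For a bounded operator $B\ge0$ on a Hilbert space, let $[w]_B\in[0,\infty]$ be the least $c$ such that $|(w,f)|\le c\,(f,Bf)^{1/2}$ for all $f$, with $[w]_B=\infty$ if there is none. This quantity decreases as $B$ increases, and $[Bf]_B^2=(f,Bf)$. If it is finite then $w\perp\ker B$. If $B$ is multiplication by a function $b$, then $[w]_B^2=\int w^2/b$, with $0/0=0$. We use the following standard fact repeatedly.

\begin{lemma}\label{lift}
If $\iota$ is an isometry, then $[w]_{\iota^*B\iota}=\min\{[w']_B:\iota^*w'=w\}$.
\end{lemma}
\begin{proof}
If $\iota^*w'=w$ then $(w,f)=(w',\iota f)$, so $[w]_{\iota^*B\iota}\le[w']_B$. Conversely, suppose $c=[w]_{\iota^*B\iota}$ is finite. The functional $B^{1/2}\iota f\mapsto(w,f)$ is represented by a vector $h$ of norm $c$, and we take $w'=B^{1/2}h$.
\end{proof}

For $|u|\le n\le\infty$ define an operator $0\le D_u^{(n)}\le I$ on $L^2(\mu_u)$ by
\[
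(f,D_u^{(n)}f)=\E\operatorname{Var}\bigl(f(\xi_u)\mid\epsilon_a;|a|<n\bigr).
\]
It annihilates constants, and when $|u|=n$ it is the projection $\Pi$ onto functions of mean zero. By martingale convergence $D_u^{(n)}$ decreases strongly to $D_u:=D_u^{(\infty)}$. Endogeny means that every $D_u$ vanishes.

Let $|u|<n$ and let $\iota_u$ be the isometry $f\mapsto f\circ\phi_u$. Let $H_uf$ be the conditional expectation of $f(\xi_u)$ given the innovations on levels less than $n$; it involves only the subtree of $u$. The processes on the subtrees of the daughters are independent of each other and of $\epsilon_u$, so $H_u=(\bigotimes_{u\to v}H_v\otimes I)\iota_u$. Since $I-D_u^{(n)}=H_u^*H_u$,
\begin{equation}\label{rec}
D_u^{(n)}=\iota_u^*B_u\iota_u,\qquad B_u=I-\prod_{u\to v}\bigl(I-D_v^{(n)}\bigr),
\end{equation}
where each $D_v^{(n)}$ acts on the variable $\xi_v$.

We let an operator on $L^2(\mu_u)$ act on $L^2(\cG_u)=L^2(\cN_u)\otimes L^2(\mu_u)$ through the second factor. All daughters $v$ of $u$ have the same $\cG_v$. The identity \eqref{rec} persists, with $\iota_u$ the inclusion of $L^2(\cG_u)$ in $L^2(\cG_v)$ and $\iota_u^*=\E[\,\cdot\mid\cG_u]$.

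On $L^2(\cG_v)$ the operators $D_v^{(n)}$ belonging to the different daughters commute. By the spectral theorem we may represent them simultaneously as multiplication by functions $d_v$ with values in $[0,1]$. Then $B_u$ is multiplication by $b=1-\prod(1-d_v)$. At almost every point only finitely many $d_v$ are non-zero, because the vectors annihilated by all but finitely many $D_v^{(n)}$ are dense. The pointwise calculations in the next two proofs take place in this representation.

A \emph{flow of depth $n$} is a family $(W_u;|u|\le n)$ satisfying \eqref{flow}, with the second condition imposed only for $|u|<n$. The sum defining its energy is over $|u|<n$. Let $\cp_n$ be the corresponding capacity, so that $\cp_\infty=\cp$. By \eqref{flow},
\begin{equation}\label{pyth}
\|\Sigma_u-W_u\|^2=\|\Sigma_u\|^2-\|W_u\|^2 .
\end{equation}
Write $a\ge u$ if $a$ is $u$ or a descendant of $u$.

\begin{proposition}\label{lower}
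If $|u|\le n<\infty$ and $W$ is a flow of depth at least $n$, then
\[
R_u:=[W_u]^2_{D_u^{(n)}}-\|W_u\|^2\le\sum_{a\ge u,\ |a|<n}\|\Sigma_a-W_a\|^2 .
\]
\end{proposition}
\begin{proof}
If $|u|=n$ then $\Pi W_u=W_u$, so $R_u=0$. It therefore suffices to show that, for $|u|<n$,
\begin{equation}\label{step}
R_u\le\|\Sigma_u-W_u\|^2+\sum_{u\to v}R_v .
\end{equation}
We may assume the right side is finite, so that $W_v=0$ wherever $d_v=0$. We claim that pointwise
\[
\frac{1-b}{b}\,\Sigma_u^2\le\sum_v\frac{1-d_v}{d_v}\,W_v^2 .
\]
Where $b\in\{0,1\}$ the left side is zero. Elsewhere the claim follows from the Cauchy--Schwarz inequality and
\[
\sum_v\frac{d_v}{1-d_v}\le\prod_v\Bigl(1+\frac{d_v}{1-d_v}\Bigr)-1=\frac b{1-b}.
\]
Integrating gives $[\Sigma_u]_{B_u}^2\le\|\Sigma_u\|^2+\sum_vR_v$. By \eqref{rec} and Lemma \ref{lift}, $[W_u]_{D_u^{(n)}}\le[\Sigma_u]_{B_u}$. Now \eqref{step} follows from \eqref{pyth}.
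\end{proof}

\begin{proposition}\label{upper}
Let $n\le\infty$. If $[w]_{D_\emptyset^{(n)}}<\infty$, there is a flow of depth $n$ with $W_\emptyset=w$ and energy at most $2[w]^2_{D_\emptyset^{(n)}}$.
\end{proposition}
\begin{proof}
Put $C_u=D_u^{(n)}(2I-D_u^{(n)})^{-1}$. Since $2/d=1+(2-d)/d$,
\begin{equation}\label{series}
2[\,\cdot\,]^2_{D_u^{(n)}}=\|\cdot\|^2+[\,\cdot\,]^2_{C_u}.
\end{equation}
Suppose that $|u|<n$ and that $W_u$ has been chosen with $[W_u]_{C_u}<\infty$. Lemma \ref{lift} provides $\Sigma_u$ with $\E[\Sigma_u\mid\cG_u]=W_u$ and $[\Sigma_u]_{B_u}=[W_u]_{D_u^{(n)}}$. Set
\[
c_v=\frac{d_v}{2-d_v},\qquad c=\sum_vc_v,\qquad W_v=\frac{c_v}{c}\,\Sigma_u .
\]
Where $c=0$ we have $b=0$ and so $\Sigma_u=0$. Hence $\sum_vW_v=\Sigma_u$, unconditionally in $L^2$, and $\sum_v[W_v]_{C_v}^2=\int\Sigma_u^2/c$. Moreover
\[
1-b=\prod_v\frac{1-c_v}{1+c_v}\ge\frac{1-c}{1+c}.
\]
This is trivial where $c\ge1$. Elsewhere it follows by induction from
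\[
\frac{1-x-y+xy}{1+x+y+xy}\ge\frac{1-x-y}{1+x+y}\qquad(x,y\ge0).
\]
Thus $1+1/c\le2/b$, and by \eqref{series},
\[
\|\Sigma_u\|^2+\sum_v[W_v]^2_{C_v}\le2[\Sigma_u]^2_{B_u}=\|W_u\|^2+[W_u]^2_{C_u}.
\]
In particular each $[W_v]_{C_v}$ is finite. This forces $\E[W_v\mid\cN_v]=0$ and allows the construction to continue. Summing the last display over successive levels and using \eqref{pyth}, we bound the energy by $\|w\|^2+[w]_{C_\emptyset}^2$. By \eqref{series} this is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{lower} gives $(f,W_\emptyset)^2\le\cE(W)(f,D_\emptyset^{(n)}f)$ for finite $n$, and hence also in the limit. Proposition \ref{upper}, with $w=D_\emptyset^{(n)}f$, gives a flow with $(f,W_\emptyset)=(f,D_\emptyset^{(n)}f)$ and energy at most twice this number. Therefore
\begin{equation}\label{depth}
\cp_n(f)\le(f,D_\emptyset^{(n)}f)\le2\cp_n(f)\qquad(0\le n\le\infty).
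\end{equation}

Suppose a flow of finite energy has $W_u\ne0$. By Proposition \ref{lower}, $[W_u]_{D_u^{(n)}}$ is bounded in $n$. So $(W_u,D_u^{(n)}W_u)$ is bounded away from zero, and $D_u\ne0$.

Conversely, suppose endogeny fails, and take $u$ of minimal level with $D_u\ne0$. Proposition \ref{upper} gives a flow of finite energy on the subtree of $u$ with $W_u=D_uf\ne0$. Extend it by zero. Only the condition at the mother $a$ of $u$, if there is one, needs checking. We have
\[
\bigl[\E[W_u\mid\cG_a]\bigr]_{D_a}\le[W_u]_{B_a}\le[W_u]_{D_u}<\infty
\]
and $D_a=0$, so $\E[W_u\mid\cG_a]=0$ as required.

It remains to consider the constants. Let $\mu$ be uniform on $\{-1,1\}$, let $f(x)=x$, and let
\[
\xi_u=\sigma_u(\xi_{u0}\xi_{u1})^{\omega_u},
\]
where $\sigma_u$ is a fair sign and $\omega_u$ is an independent Bernoulli variable of mean $p>\frac12$. Then $\cV(f)=2-1/p$, the probability that $\omega=1$ along some ray. When $p=1$ the flow $W_u=2^{-|u|}\xi_\emptyset$ has energy $1$, and so $\cp(f)=\cV(f)=1$.

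Let $p<1$ and let $W$ be any flow. Put $\theta_u=\E[W_u\xi_\emptyset]$, so that $\theta_u=\theta_{u0}+\theta_{u1}$. Let $O_u\in\cN_u$ be the event that $\omega=1$ at all strict ancestors of $u$. Off this event $\cN_u$ determines $\xi_\emptyset$, so $\theta_u=\E[W_u\xi_\emptyset;O_u]$. As $\omega_u$ is independent of $\cG_u$,
\[
\E\bigl[(\Sigma_u-W_u)\,\xi_\emptyset\,(\omega_u-p);O_u\bigr]=(1-p)\theta_u .
\]
By Cauchy--Schwarz, $\|\Sigma_u-W_u\|^2\ge(1-p)p^{-|u|-1}\theta_u^2$. Since $\sum_{|u|=n}\theta_u^2\ge2^{-n}\theta_\emptyset^2$, summation gives $\cE(W)\ge\theta_\emptyset^2/(2p-1)$. Hence $\cV(f)\ge\cp(f)/p$, and we let $p\downarrow\frac12$.
\end{proof}

\section{The two-point motion}

From now on we work in the binary case, and write $D^{(n)}$ and $D$ for the operators at the root. With $\iota f=f\circ\phi$ set, as in \cite[Section 3]{w},
\[
\cQ(A,B)=\iota^*(A\otimes B\otimes I)\iota,\qquad \cP A=\cQ(A,I)=\cQ(I,A).
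\]
The recursion \eqref{rec} is given by the map
\begin{equation}\label{Phi}
\Phi(A,B)=I-\cQ(I-A,I-B)=\cP A+\cP B-\cQ(A,B).
\end{equation}
This map is increasing in $A$ and $B$ when both lie between $0$ and $I$.

The map $\cP$ is determined by $\mu$ and $P^{(2)}$. Indeed, if $A=(g,\cdot)g$ then
\[
(f,\cP Af)=\int(g\otimes g)\,P^{(2)}(f\otimes f)\,d(\mu\otimes\mu),
\]
and every positive operator is a strongly convergent sum of such operators.

Let $\psi(t)=t/(1+t)$, an operator monotone function. For $r>0$ define
\begin{equation}\label{riccati}
\Lambda_0=\Pi,\qquad\Lambda_{n+1}=\psi(r^{-1}\cP\Lambda_n).
\end{equation}
Since $\Lambda_1\le\Pi$, the sequence decreases strongly to a fixed point $\Lambda_\infty$.

\begin{lemma}\label{var}
For $0\le n\le\infty$, the number $(f,\Lambda_nf)$ is the supremum of $(f,M_0)^2$ over admissible martingales $(M_j;j\le n)$ with $\sum_{j\le n}r^j\|M_j\|^2\le1$. In particular, $r\in\cR$ if and only if $\Lambda_\infty\ne0$.
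\end{lemma}
\begin{proof}
Since $1/\psi(t)=1+1/t$, Lemma \ref{lift} shows that for $w\in L^2(\cG_j)$,
\[
[w]^2_{\Lambda_{n+1}}=\|w\|^2+r\min\bigl\{[w']^2_{\Lambda_n}:w'\in L^2(\cG_{j+1}),\ \E[w'\mid\cG_j]=w\bigr\}.
\]
Iterating, every admissible $M$ satisfies $(f,M_0)^2\le(f,\Lambda_nf)\sum_{j\le n}r^j\|M_j\|^2$. This holds first for finite $n$ and then in the limit.

Conversely, for $n\le\infty$, start from $M_0=\Lambda_nf$ and take a minimizer at each step. The resulting martingale is admissible, because every $\Lambda_i$ annihilates constants. It satisfies $\sum_{j\le n} r^j\|M_j\|^2\le(f,\Lambda_nf)=(f,M_0)$.
\end{proof}

\begin{lemma}\label{sub}
Suppose that $L\ge0$ is bounded and non-zero, that $L1=0$, and that $\cP L\ge rL$ for some $r>0$. Then there is an admissible martingale with $M_0\ne0$ and $\|M_n\|^2=O(r^{-n})$.
\end{lemma}
\begin{proof}
Take $M_0=Lf\ne0$. By Lemma \ref{lift} we can continue the martingale so that $[M_{n+1}]_L^2=[M_n]_{\cP L}^2\le r^{-1}[M_n]_L^2$. It is admissible since $L1=0$, and $\|M_n\|^2\le\|L\|\,[M_n]_L^2$.
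\end{proof}

For $|u|=j$, the $\sigma$-algebra $\cG_u$ is generated by a list consisting of $j$ innovations, $j$ sister values and $\xi_u$. The law of this list does not depend on $u$, so we may identify $L^2(\cG_u)$ with $L^2(\cG_j)$. By the symmetry of $\phi$, the identification respects the conditional expectations in \eqref{flow}. We write $M^u$ for the copy of $M_{|u|}$ in $L^2(\cG_u)$. Note also that, by \eqref{pyth}, every flow on a subtree of the binary tree satisfies
\begin{equation}\label{crude}
\cE(W)\le2\sum_u\|W_u\|^2 .
\end{equation}
Condition \eqref{nd} supplies an inequality in the other direction.

\begin{proposition}\label{compare}
Take $r=\frac12$ and $0\le n\le\infty$. Then $D^{(n)}\ge\frac12\Lambda_n$. If \eqref{nd} holds, then also $D^{(n+m)}\le(2m/\eta)\Lambda_n$.
\end{proposition}
\begin{proof}
If $M$ is admissible, then $W_u=2^{-|u|}M^u$ is a flow. By \eqref{crude} its energy to depth $n$ is at most $2\sum_{j\le n}2^{-j}\|M_j\|^2$. The first assertion follows from \eqref{depth} and Lemma \ref{var}.

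Condition \eqref{nd} says that $D^{(m)}\le(1-\eta)I$, and so $[w]^2_{D^{(m)}}-\|w\|^2\ge\eta\|w\|^2$. Let $W$ be a flow of depth $n+m$, and let $|u|\le n$. Proposition \ref{lower}, applied with depth $|u|+m$, gives
\[
\eta\|W_u\|^2\le\sum_{a\ge u,\ |a|<|u|+m}\|\Sigma_a-W_a\|^2 .
\]
Each $a$ occurs for at most $m$ vertices $u$. Let $M_j$ be the sum of the copies in $L^2(\cG_j)$ of the $W_u$ with $|u|=j$. This is an admissible martingale with $M_0=W_\emptyset$, and
\[
\sum_{j\le n}2^{-j}\|M_j\|^2\le\sum_{|u|\le n}\|W_u\|^2\le\frac m\eta\,\cE(W).
\]
Now apply \eqref{depth} and Lemma \ref{var} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twopoint}: general state spaces]
The first assertion of (i) follows from Lemma \ref{var}. If endogeny fails, then $0\ne D=\Phi(D,D)\le2\cP D$, and Lemma \ref{sub} gives $2\rho\ge1$. The rest of (ii), and (iii), follow from Lemma \ref{var} and Proposition \ref{compare} with $n=\infty$.

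For (iv), a state is a pair $(l,s)\in\{1,2,3\}\times\{-1,0,1\}$. Under $\mu$ the label $l$ is uniform, and the sign $s$ is independent of it with law $(\frac14,\frac12,\frac14)$. Call $(l,|s|)$ the type of the state. An innovation contains a uniform label, which becomes the label of the output. It also contains an independent fair sign $\sigma$ and fair coin for each unordered pair of types, and those belonging to the types of the daughters are used. The output sign is defined as follows.
\begin{itemize}
\item If $l_0=l_1$ or $s_0=s_1=0$, it is $0$.
\item If $l_0\ne l_1$ and exactly one of $s_0,s_1$ is non-zero, it is $\sigma(s_0+s_1)$.
\item Otherwise, under rule A it is $\sigma$ times the sign of the daughter with the larger or the smaller label, according to the coin. Under rule B it is $\sigma s_0s_1$ or $\sigma$, according to the coin.
\end{itemize}
Both rules are symmetric, and both preserve $\mu$ because $\frac23\cdot\frac34=\frac12$.

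Consider a step of the two-point motion from states with signs $s,s'$, and condition on the sister value. The output types do not depend on the rule. If the input types differ, then the non-zero output signs are independent and fair. If the input types agree, then the rules differ only in the third case above. In that case, under either rule, the product of the output signs is $ss'$ or $1$ with equal probability, and the first sign is fair and independent of the product. So the two rules have the same $P^{(2)}$.

Under rule A, reversing the signs of all the states preserves their joint law with the innovations. The sign at the root is therefore orthogonal to all functions of the innovations, and endogeny fails.

Consider rule B. If $s_u\ne0$, there is a ray from $u$ each of whose vertices has daughters with different labels. The probability that such a ray exists is the largest root of $\gamma=\frac23(2\gamma-\gamma^2)$, namely $\frac12$. The two events therefore coincide almost surely, and the innovations determine all types. Now expand a non-zero sign at the root in terms of the signs of successive descendants. The vertices needed form a Galton--Watson tree with $0$, $1$ or $2$ offspring with probabilities $\frac16,\frac23,\frac16$. This tree is determined by the innovations and is almost surely finite. So rule B is endogenous.
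\end{proof}

By (ii), both rules have $2\rho=1$. Rule A is thus a symmetric critical recursion on a finite set for which \eqref{nd} fails. The existence of such a recursion was left open in \cite[Section 4]{w}.

There is a convenient series test. Start the two-point motion $(X_n,X'_n)$ from $\mu\otimes\mu$ and put
\[
\delta_n(f)=\tfrac12\E\bigl(f(X_n)-f(X_n')\bigr)^2=\bigl\|f(\xi_\emptyset)-\E[f(\xi_\emptyset)\mid\cN_n]\bigr\|^2 .
\]
The estimate used in \cite[Section 2]{w} is $\cV(f)\le2^n\delta_n(f)$.

\begin{corollary}\label{test}
If \eqref{nd} holds then, for any state space,
\[
\cV(f)\le\frac{2m}\eta\Bigl(\sum_{n\ge0}\frac1{2^n\delta_n(f)}\Bigr)^{-1}.
\]
\end{corollary}
\begin{proof}
For admissible $M$ we have $(f,M_0)=\E[f(\xi_\emptyset)M_n]$ and $M_n\perp L^2(\cN_n)$. Hence
\begin{equation}\label{cs}
(f,M_0)^2\le\delta_n(f)\|M_n\|^2 .
\end{equation}
Apply Lemma \ref{var} and Proposition \ref{compare}.
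\end{proof}

For example, let $\mu$ be the uniform measure on sequences of signs $(x_i;i\ge1)$. Fix $a>0$, put $p_i=\min(\frac34,\frac12+\frac a{2i})$, and let
\[
\phi\bigl(x,y,(\sigma,U)\bigr)_i=\sigma_i\,(x_{i+1}y_{i+1})^{\mathbf 1(U\le p_i)},
\]
where $\sigma$ has law $\mu$ and $U$ is independent and uniform on $[0,1]$. Condition \eqref{nd} holds because the output is $\sigma$ when $U>\frac34$. For any finite product $f$ of coordinates, $\delta_n(f)=O(2^{-n}n^a)$.

Let $O_n$ be the event that $U\le p_{j+1}$ at the $j$th vertex of the ray for all $j<n$. Then $M_n=(\xi_\emptyset)_1\mathbf 1_{O_n}/\Prob(O_n)$ is admissible, with $\|M_n\|^2\asymp2^nn^{-a}$. Together with \eqref{cs} this shows that $2\rho=1$ for every $a$. The process is endogenous for $a\le1$ by Corollary \ref{test}, and is not endogenous for $a>1$ because then $\frac12\in\cR$.

\section{Finite state spaces: rates of convergence}

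For the rest of the paper $S$ is finite. We compare \eqref{riccati} with a recursion for non-negative vectors. Given a symmetric function $\kappa\ge0$ on pairs of distinct states, define $L_\kappa$ by
\[
(f,L_\kappa f)=\sum_e\kappa_e(\nabla_ef)^2 .
\]
Here $e$ runs over the unordered pairs, each arbitrarily oriented, and $\nabla_ef$ is the increment of $f$ along $e$. From the definitions,
\begin{equation}\label{PL}
\cP L_\kappa=L_{\kappa P^{(-)}},\qquad\Pi=L_{\mu\otimes\mu}.
\end{equation}
Let $b=\binom{|S|}2$, and choose $a>0$ so small that $aL_1\le\Pi$. Note that $\Pi\le bL_1$. On vectors, $\psi$ acts coordinatewise.

\begin{lemma}\label{scalar}
For every $\kappa$, we have $\psi(aL_\kappa)\ge aL_{\psi(\kappa)}$ and $\psi(bL_\kappa)\le bL_{\psi(\kappa)}$.
\end{lemma}
\begin{proof}
For the first inequality,
\begin{align*}
(f,\psi(aL_\kappa)f)&=\min_g\bigl\{\|f-g\|^2+a(g,L_\kappa g)\bigr\}\\
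&\ge a\sum_e\min_t\bigl\{(\nabla_ef-t)^2+\kappa_et^2\bigr\}=a(f,L_{\psi(\kappa)}f).
\end{align*}
For the second, put $g=(I+bL_\kappa)^{-1}f$ and $h=f-g=bL_\kappa g$. We must bound $X=(f,h)$. Pairing $h$ with the indicator of a level set $\{g>t\}$ gives the sum of $b\kappa_e|\nabla_eg|$ over the pairs $e$ separated by that set. Hence $b\kappa_e|\nabla_eg|\le\|h\|$ for each of the $b$ pairs $e$, and
\[
X=\|h\|^2+b(g,L_\kappa g)\ge b\sum_e\kappa_e(1+\kappa_e)(\nabla_eg)^2 .
\]
Also $X=b\sum_e\kappa_e\nabla_ef\,\nabla_eg$, so Cauchy--Schwarz gives $X^2\le X\cdot b(f,L_{\psi(\kappa)}f)$.
\end{proof}

Put $A=r^{-1}P^{(-)}$ and define row vectors by
\begin{equation}\label{kappa}
\kappa_0=1,\qquad\kappa_{n+1}=\psi(\kappa_nA).
\end{equation}
By induction, \eqref{PL} and Lemma \ref{scalar} give
\begin{equation}\label{sandwich}
aL_{\kappa_n}\le\Lambda_n\le bL_{\kappa_n}.
\end{equation}

The indices of a non-negative matrix $A$ split into communicating classes $C$, with diagonal blocks $A_C$. Suppose $A$ has spectral radius $\lambda>0$. Let $k$ be the largest number of classes of spectral radius $\lambda$ visited by a single path in the graph of $A$. It is standard that $\|A^n\|\asymp n^{k-1}\lambda^n$, as one sees by splitting paths at the times when they change class. So this $k$ is the integer in \eqref{index}.

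\begin{lemma}\label{decay}
For any such matrix, the solution of \eqref{kappa} satisfies $\|\kappa_n\|\asymp n^{k-1}\lambda^n$ if $\lambda<1$, and $\|\kappa_n\|\asymp n^{-2^{1-k}}$ if $\lambda=1$.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{lin}
(1+\|\kappa_nA\|_\infty)^{-1}\kappa_nA\le\kappa_{n+1}\le\kappa_nA .
\end{equation}
If $\lambda<1$ the numbers $\|\kappa_nA\|_\infty$ are summable. So $\kappa_n\asymp\kappa_0A^n$, as required.

Let $\lambda=1$, and call a class critical if it has spectral radius $1$. Let $k(C)$ be the largest number of critical classes on a path ending in $C$. We prove, by induction along the partial order of the classes, that $\kappa_n=O(n^{-2^{1-k(C)}})$ on $C$, with a matching lower bound if $k(C)\ge1$.

Let $\ell$ be the largest value of $k(C')$ among the other classes having an edge into $C$, or zero if there are none. Put $\alpha=2^{-\ell}$ and
\[
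\beta_n(j)=\sum_{i\notin C}\kappa_n(i)A(i,j)\qquad(j\in C).
\]
By induction $\|\beta_n\|=O(n^{-2\alpha})$, with a matching lower bound if $\ell\ge1$. The sequence $\kappa_n$ is decreasing. Together with \eqref{lin}, this gives $\kappa_n(j)\ge c\,\kappa_n(i)$, for some $c>0$, whenever there is a path from $i$ to $j$. So the coordinates of $\kappa_n$ in $C$ are comparable with each other, and are at least a constant times $\|\beta_n\|$.

If $C$ is not critical then $k(C)=\ell$. On $C$ we have $\kappa_{n+1}\le\kappa_nA_C+\beta_n$, and $A_C^n$ decays exponentially. Hence $\kappa_n=O(n^{-2\alpha})$ on $C$, which completes this case.

If $C$ is critical then $k(C)=\ell+1$. Choose a column vector $\zeta>0$ with $A_C\zeta=\zeta$, and put $x_n=\sum_{j\in C}\kappa_n(j)\zeta(j)>0$. Now $\psi^{-1}(t)=t+t^2/(1-t)$, and $\kappa_{n+1}\le\kappa_1<1$. Therefore
\[
x_{n+1}+\gamma_nx_{n+1}^2=x_n+\beta_n\zeta,
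\]
where the $\gamma_n$ are bounded away from zero and infinity.

Compare this with $y_n=Kn^{-\alpha}$, for which $0\le y_n-y_{n+1}\le Kn^{-2\alpha}$. For large $K$ we have $y_1\ge x_1$ and
\[
y_{n+1}+\gamma_ny_{n+1}^2\ge y_n+\beta_n\zeta\qquad(n\ge1),
\]
so $x_n\le y_n$. For small $K$ both inequalities are reversed. Indeed $\gamma_ny_{n+1}^2$ is then at most $\beta_n\zeta$ if $\ell\ge1$, and at most $y_n-y_{n+1}$ if $\ell=0$. Thus $x_n\asymp n^{-\alpha}$, completing the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twopoint}: finite state spaces]
Let $\rho$ be the spectral radius of $P^{(-)}$. If $r\ge\rho$ and $r>0$, then $\kappa_n\to0$, by Lemma \ref{decay} or, when $\rho=0$, by \eqref{lin}. So $r\notin\cR$ by \eqref{sandwich} and Lemma \ref{var}.

If $\rho>0$, take a non-zero $\kappa\ge0$ with $\kappa P^{(-)}=\rho\kappa$. We may symmetrize it, since $P^{(-)}$ commutes with the exchange of coordinates. Then $\cP L_\kappa=\rho L_\kappa$, and Lemma \ref{sub} provides an admissible martingale with
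\begin{equation}\label{mart}
M_0\ne0,\qquad\|M_n\|^2=O(\rho^{-n}).
\end{equation}
Hence $\cR=(0,\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Let $\pi$ be the conditional law of $\xi_\emptyset$ given $(\epsilon_u;|u|<n)$. Then
\[
e_n=\E\bigl(1-\max_x\pi_x\bigr),\qquad\sum_x(\mathbf 1_x,D^{(n)}\mathbf 1_x)=\E\Bigl(1-\sum_x\pi_x^2\Bigr).
\]
The second quantity lies between $e_n$ and $2e_n$, so $e_n\asymp\|D^{(n)}\|$. In finite dimensions endogeny implies $\|D^{(n)}\|\to0$, so \eqref{nd} holds. The two estimates now follow from Proposition \ref{compare}, \eqref{sandwich} and Lemma \ref{decay}, with $A=2P^{(-)}$.

To realize a given $k$, let $\mu$ be uniform on $(\mathbb Z/2)^k$, and take
\[
\xi_u=\sigma_u+B_u(\xi_{u0}+\xi_{u1}).
\]
Here $\sigma_u$ is uniform, and $B_u$ is an independent matrix with independent fair bits on the diagonal, ones just below it, and zeros elsewhere. With positive probability all the diagonal bits on the first $k$ levels vanish. On that event $\xi_\emptyset$ is uniformly distributed and is determined by the innovations on those levels, so \eqref{nd} holds.

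At each step the difference of the two-point motion is multiplied by a copy of $B_u$. The position $i$ of its first non-zero coordinate stays fixed with probability $\frac12$. Otherwise $i$ increases or the difference vanishes, and for $i<k$ it increases by exactly one with probability at least $\frac14$. Thus $\|(P^{(-)})^n\|\asymp n^{k-1}2^{-n}$, and the process is endogenous by Theorem \ref{twopoint}.
\end{proof}

\section{Subsets of the boundary}

In this section we use complex scalars. Let $D_F$ be the operator at the root for the process on $T_F$, with $D_F=0$ when $F$ is empty. Writing $F_u=\{w:uw\in F\}$, we have by \eqref{rec}
\[
D_F=\Phi(D_{F_0},D_{F_1}).
\]
The set $F$ is polar exactly when all the $D_{F_u}$ vanish.

There are only finitely many maps $\phi(\cdot,\cdot,z)$, and we discard those of probability zero. A \emph{slice} is an operator $s:f\mapsto f(\phi(\cdot,y,z))$. Then $\cP A=\sum_s\pi_s\,s^*As$, with all $\pi_s>0$.

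A relation between operators is said to hold \emph{on} a subspace $U$ if it holds for their quadratic forms restricted to $U$. If all slices of $f$ lie in $U$, then by symmetry $f(\phi(\cdot,\cdot,z))\in U\otimes U$. So the forms $\cQ(A,B)$ and $\Phi(A,B)$ at $f$ depend only on the forms of $A$ and $B$ on $U$. They increase with these forms, as long as the latter lie between $0$ and $I$.

A \emph{cycle} of period $p$ consists of a subspace $N$ that contains the constants and is invariant under the slices, together with subspaces $U_j\supsetneq N$, $j\in\mathbb Z/p$, such that every slice maps $U_j$ into $U_{j+1}$. Let $\Pi_j$ be the projection onto $U_j\ominus N$. The cycle \emph{realizes} a set $J$ of period $p$ if, for every $j$ and all $x,y\in[0,1]$, we have on $U_j$
\begin{equation}\label{realize}
\Phi(x\Pi_{j+1},y\Pi_{j+1})=
\begin{cases}\frac12(x+y)\,\Pi_j&\text{if }j\in J,\\ (x+y-xy)\,\Pi_j&\text{if }j\notin J.\end{cases}
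\end{equation}
We define $\cJ$ to be the family of sets of density $\log_2(1/\rho)$ that are realized by a cycle of period at most $|S|$. It is finite and invariant under cyclic shifts.

\begin{lemma}\label{hit}
If a cycle realizes $J$, then $D_F\ge\Prob(K_J\cap F\ne\varnothing)\,\Pi_0$ on $U_0$. Equality holds if every $D_{F_u}$ vanishes on $N$.
\end{lemma}
\begin{proof}
Place the operators $\mathbf 1(u\in T_F)\Pi_n$ on level $n$, and apply $\Phi$ repeatedly up to the root. By \eqref{realize} the result equals $t_n\Pi_0$ on $U_0$, where $t_n$ is the probability that the random subtree meets $T_F$ on level $n$. By compactness, $t_n$ decreases to $\Prob(K_J\cap F\ne\varnothing)$.

The depth $n$ approximation to $D_F$ is obtained in the same way from the larger operators $\mathbf 1(u\in T_F)\Pi$. This gives the inequality. The operator $D_F$ itself is obtained from the $D_{F_u}$. If these vanish on $N$, they are at most $\mathbf 1(u\in T_F)\Pi_n$ on $U_n$, which gives equality.
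\end{proof}

Taking $F$ to be the whole boundary shows that $\|D\|=1$ whenever some $J$ is realized. So $\cJ$ is empty under \eqref{nd}. It is also empty when $\log_2\rho$ is irrational, since periodic sets have rational density. It therefore suffices to prove the general assertion of Theorem \ref{polar}.

We need the Perron--Frobenius theorem of Evans and H{\o}egh-Krohn \cite{ehk}. Let finitely many linear maps $s$, not all zero, act irreducibly on a finite-dimensional complex space $X$, and let $\pi_s>0$. Then for a suitable inner product and a suitable $r>0$, the map $A\mapsto r^{-1}\sum\pi_ss^*As$ fixes $I$ and has a faithful invariant state $\tau$. Its eigenvalues of modulus one are simple, and are the $p$th roots of unity for some $p$. There is also an orthogonal decomposition into non-zero subspaces
\[
X=\bigoplus_{j\in\mathbb Z/p}X_j,\qquad sX_j\subseteq X_{j+1}.
\]
Consequently, on operators on $X_j$, the $np$th power of the map converges to $A\mapsto p\,\tau(A)I$ as $n\to\infty$. In particular there is a multiple $\ell$ of $p$ such that the $\ell$th power sends each $A\ge0$ on $X_j$ to an operator that is at least $\frac12\tau(A)I$ on $X_j$.

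\begin{proof}[Proof of Theorem \ref{polar}: sufficiency]
If $F$ is hit with positive probability by $K_J$ for some $J\in\cJ$, then $D_F\ne0$ by Lemma \ref{hit}. Suppose instead that $F$ has positive $\rho$-capacity, witnessed by $\theta$, and take $M$ as in \eqref{mart}. Then $W_u=\theta_uM^u$ is a non-zero flow on $T_F$, of finite energy by \eqref{crude}. So $F$ is non-polar by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polar}: necessity]
Let $\cZ$ be the class of closed sets that satisfy neither condition of the theorem. If $F\in\cZ$, then $F_0$, $F_1$ and $0F=\{0w:w\in F\}$ also belong to $\cZ$. Put
\[
N=\{f:D_Ff=0\text{ for all }F\in\cZ\}.
\]
We must show that $N=L^2(\mu)$. Suppose not.

Since $D_{0F}=\cP D_F$, the subspace $N$ is invariant under the slices. Choose a minimal invariant subspace $U\supsetneq N$. The slices act irreducibly on $X=U/N$. They do not all act as zero, for otherwise $D_F\le\cP D_{F_0}+\cP D_{F_1}$ would give $U\subseteq N$. The inverse images $U_j$ of the subspaces $X_j$ above therefore form a cycle, of period $p\le|S|$.

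Let $\tau_j$ be the restriction of $\tau$ to forms on $X_j$, normalized by $\tau_j(\Pi_j)=1$. Being faithful, it can be written as $\tau_j(A)=\sum_i(f_i,Af_i)$, where $(f_i)$ is a basis of $U_j\ominus N$ with $\sum\|f_i\|^2=1$. There are constants $m_j>0$ with product $r^p$, and a constant $c>0$, such that every $A\ge0$ vanishing on $N$ satisfies
\begin{equation}\label{pf}
\tau_j(\cP A)=m_j\tau_{j+1}(A),\qquad\cP^\ell A\ge c\,\tau_j(A)\,\Pi_j\ \text{ on }U_j .
\end{equation}
Moreover $r\le\rho$, because by \eqref{PL},
\[
r^{np}=\tau_0(\cP^{np}\Pi_0)\le\|\cP^{np}\Pi\|=O\bigl(\|(P^{(-)})^{np}\|\bigr).
\]

Put $b_j=\tau_j(\cQ(\Pi_{j+1},\Pi_{j+1}))$. Split each $f_i\circ\phi$ into four orthogonal parts, according to whether each of its first two factors lies in $U_{j+1}\ominus N$ or in $N$. Summed over $i$, the squared norms of these parts are
\[
b_j,\qquad m_j-b_j,\qquad m_j-b_j,\qquad1-2m_j+b_j .
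\]
Define $\lambda_j=m_j$ if $b_j>0$, and $\lambda_j=2m_j$ if $b_j=0$. Since the four numbers are non-negative, $\lambda_j\le1$.

Suppose first that $r=\rho$ and that every $\lambda_j$ equals $1$. If $b_j>0$, only the first of the four parts is present. If $b_j=0$, only the middle two are present, and by symmetry they have equal norms for every $f\in U_j\ominus N$. Hence the cycle realizes $J=\{j:b_j=0\}$. The density of $J$ is $\log_2(1/\rho)$, because $\prod m_j=\rho^p$. So $J\in\cJ$, and Lemma \ref{hit} shows that $D_F$ vanishes on $U_0$ for all $F\in\cZ$. This contradicts $U_0\ne N$.

After shifting the index $j$, we may therefore assume that
\begin{equation}\label{slack}
r<\rho\quad\text{or}\quad\lambda_{p-1}<1 .
\end{equation}
Choose $F\in\cZ$ such that $D_F$ does not vanish on $U_0$. Put $q_u=\tau_{|u|}(D_{F_u})\in[0,1]$, so that $q_\emptyset>0$. We shall show that $F$ has positive $\rho$-capacity.

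With $j=|u|$, equations \eqref{Phi} and \eqref{pf} give
\[
q_u=m_j(q_{u0}+q_{u1})-\tau_j\bigl(\cQ(D_{F_{u0}},D_{F_{u1}})\bigr).
\]
In particular $q_u\le q_{u0}+q_{u1}$, so some descendant $v$ at distance $\ell$ from $u$ has $q_v\ge2^{-\ell}q_u$. Since $\Phi(A,B)$ dominates both $\cP A$ and $\cP B$, we deduce from \eqref{pf} that
\[
D_{F_u}\ge\cP^\ell D_{F_v}\ge c'q_u\Pi_j\ \text{ on }U_j,\qquad c'=2^{-\ell}c .
\]
Applying this at the two daughters of $u$ yields
\begin{equation}\label{quad}
q_u\le m_j(q_{u0}+q_{u1})-(c')^2b_j\,q_{u0}q_{u1}.
\end{equation}

Choose $K>0$ such that $2K\le(c')^2b_j$ whenever $b_j>0$, and set $h_u=q_u+Kq_u^2$. We have $q_u^2\le m_j^2(q_{u0}+q_{u1})^2$. If $b_j>0$, the resulting cross term in $h_u$ is absorbed by the negative term in \eqref{quad}. If $b_j=0$, we use $2q_{u0}q_{u1}\le q_{u0}^2+q_{u1}^2$. In both cases
\[
h_u\le m_j\sum_{u\to v}\bigl(h_v-K(1-\lambda_j)q_v^2\bigr).
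\]
Let $p$ divide $|u|$, and iterate this over $p$ levels, keeping the negative term only at the last step. By \eqref{slack} and the bound $h_v\le(1+K)q_v\le1+K$, there is $\gamma>0$, independent of $u$, with
\begin{equation}\label{cond}
h_u\le\rho^p\sum_v\frac{h_v}{1+\gamma h_v}.
\end{equation}
The sum is over the descendants at distance $p$ from $u$.

Start with $\theta_\emptyset=1$, and divide each mass $\theta_u$ among these descendants in proportion to the terms of \eqref{cond}. Only vertices with $h_v>0$ receive mass, so we obtain a probability measure on $F$. Summing over those vertices, \eqref{cond} gives
\[
\sum_v\theta_v^2\Bigl(\gamma+\frac1{h_v}\Bigr)\le\rho^p\,\frac{\theta_u^2}{h_u}.
\]
Multiply by $\rho^{-|u|-p}$ and sum over $u$. The terms involving $h$ telescope, leaving
\[
\gamma\sum_{|v|\in\{p,2p,\dots\}}\rho^{-|v|}\theta_v^2\le\frac1{h_\emptyset}.
\]
By Cauchy--Schwarz and $\rho\le1$, any other level contributes to $\sum_u\rho^{-|u|}\theta_u^2$ at most $2^p$ times the contribution of the next level divisible by $p$. So $F$ has positive $\rho$-capacity, contradicting $F\in\cZ$.
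\end{proof}

The family $\cJ$ cannot be omitted from the theorem. For $\xi_u=\xi_{u0}\xi_{u1}$ with uniform signs we have $\rho=1$, and a single ray is non-polar although its capacity is zero. Here $\cJ=\{\varnothing\}$. For rule A of Section 3 we have $\rho=\frac12$, so no set has positive capacity, while the whole boundary is non-polar. Hence $\cJ=\{\mathbb N\}$, and the non-polar closed sets are exactly those of positive coin-tossing measure.

\end{document}
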